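\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lend}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\rend}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}

\begin{document}
\title{Interval exchanges, asymptotic orbits, and tiling spaces in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an infinite minimal subshift $X$, we ask when $X$ is conjugate to the coding of an interval exchange, flips being allowed. We show that this happens exactly when $X$ is eventually dendric and every point that is asymptotic to another point in one direction is also asymptotic to some other point in the opposite direction. No order on the alphabet enters this criterion. It determines which one-dimensional substitution tiling spaces embed in a surface, a problem for which Holton and Martensen gave necessary conditions. We also prove that embeddability is decidable, and that a binary substitution tiling space embeds if and only if the substitution is invertible.
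\end{abstract}
\textbf{keywords:} Interval exchange, asymptotic orbit, eventually dendric subshift, substitution tiling space, return word

\section{Introduction}

An interval exchange produces a subshift by recording which intervals each orbit visits. Rauzy~\cite{Ra} asked which subshifts arise in this way. The answers in~\cite{FZ,BC,FHZ} require orders on the alphabet, or markings of the Rauzy graphs, that control all bispecial factors. These conditions concern one particular presentation of the subshift, and a conjugacy may destroy them.

The question up to conjugacy has a topological meaning. Holton and Martensen~\cite{HM} proved that a minimal aperiodic tiling space with finitely many asymptotic composants embeds in a surface exactly when it is the suspension of a symbolic interval exchange, possibly with flips. Towards recognizing such spaces among the substitution tiling spaces, they obtained two necessary conditions and, on two letters, a classification that they describe as nearly complete.

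This leaves the following problem: which minimal subshifts are conjugate to codings of interval exchanges, and in particular which substitution tiling spaces embed in a surface? We solve it in three forms. Theorem~\ref{thm:main} gives a necessary and sufficient condition, valid for every infinite minimal subshift, which involves no orders and is invariant under conjugacy. Theorem~\ref{thm:binary} completes the classification on two letters: the tiling space embeds if and only if the substitution is invertible. Theorem~\ref{thm:decide} gives an algorithm that decides embeddability for primitive substitutions on any alphabet. Along the way we characterize interval exchanges by an equality between factor complexity and the number of asymptotic orbits (Corollary~\ref{cor:complexity}).

The necessity of our condition is the easy half, and asymptotic composants already play a leading part in~\cite{HM}. The main work is to construct an order from the asymptotic orbits alone. We do so by showing that every long factor occurs exactly twice across the places where these orbits branch. For Sturmian subshifts this count is known; see Barbieri, Labb\'e and Starosta~\cite{BLS}. It also parallels the fact, used by Bestvina and Handel~\cite{BH} to recognize surface automorphisms, that a closed Nielsen path crosses each edge twice.

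\section{Preliminaries}

Throughout, $X\subseteq A^{\Z}$ is an infinite minimal subshift with shift $S$ and language $L$. We write $L_n=L\cap A^n$, $p(n)=|L_n|$, and $[w]=\{x\in X: x_0\cdots x_{|w|-1}=w\}$. No tail of a point of $X$ is ultimately periodic. The coding of $X$ by the sets $[w]$, $w\in L_n$, is denoted by $X^{[n]}$, and the suspension of $X$ by $\Omega_X$. A primitive substitution $\sigma$ is \emph{aperiodic} if its subshift $X_\sigma$ is infinite. Its \emph{tiling space} $\Omega_\sigma$ is the suspension of $X_\sigma$.

Distinct points $x,y\in X$ are \emph{right partners} if $x_i=y_i$ for all large $i$, and \emph{left partners} if $x_{-i}=y_{-i}$ for all large $i$. An orbit is \emph{asymptotic} if its points have a partner of either kind. We say that $X$ has \emph{closed asymptotics} if a point has a left partner exactly when it has a right partner. The two partners need not be the same point, and for interval exchanges they usually are not~\cite{AAF}. This property is invariant under conjugacy.

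For $w\in L$, let $E^-(w)=\{a\in A: aw\in L\}$ and $E^+(w)=\{c\in A: wc\in L\}$. The word $w$ is \emph{left special} if $|E^-(w)|\ge2$ and \emph{right special} if $|E^+(w)|\ge2$. Its \emph{extension graph} is the bipartite graph on $E^-(w)\sqcup E^+(w)$ with an edge $(a,c)$ whenever $awc\in L$. We call $X$ \emph{eventually dendric} if all sufficiently long words have trees as extension graphs. The following is due to Dolce and Perrin~\cite{DP}.

\begin{lemma}\label{lem:DP}
Being eventually dendric is invariant under conjugacy. It holds if and only if every sufficiently long left special word $w$ has exactly one left special extension $wc$, and $E^-(wc)=E^-(w)$. The same is true with left and right exchanged.
\end{lemma}

An \emph{interval exchange} cuts $[0,1]$ into finitely many intervals $I_a$ and rearranges them by isometries. An interval whose orientation is reversed is \emph{flipped}; flips are allowed unless we say otherwise. The \emph{natural coding} is the subshift generated by the itineraries through the interiors of the $I_a$.

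We regard a total order $\lambda$ on $A$ as a function on pairs of distinct letters, with $\lambda(a,b)=1$ if $a$ precedes $b$ and $\lambda(a,b)=-1$ otherwise. A \emph{signed order} is a triple $\omega=(\lambda,\eps,\rho)$, where $\lambda,\rho$ are total orders on $A$ and $\eps\colon A^*\to\{\pm1\}$ is a morphism. A \emph{violation} of $\omega$, with \emph{middle} $w$, is a pair $awc,\,bwd\in L$ with $a\ne b$, $c\ne d$ and
\[
\lambda(a,b)\,\eps(w)\,\rho(c,d)=-1 .
\]
A signed order with no violation is \emph{valid}. The next result is by Ferenczi, Hubert and Zamboni~\cite{FHZ}, who call validity the flipped order condition.

\begin{lemma}\label{lem:FHZ}
An infinite minimal subshift is the natural coding of an interval exchange if and only if it has a valid signed order. The flipped intervals correspond to the letters with $\eps(a)=-1$.
\end{lemma}

Let $(Y,T)$ be a minimal homeomorphism of a Cantor set. A total order on $Y$ is \emph{admissible} if it induces the topology and $T$ is locally monotone. It is \emph{positive} if moreover $T$ is locally increasing. A finite partition of $Y$ is \emph{natural} if its atoms are clopen intervals, each mapped monotonically onto an interval. For the cylinders of the coding by a natural partition, induction on $|w|$ shows that
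\begin{equation}\label{eq:intervals}
T^k \text{ is monotone on } [w] \text{ and } T^k[w] \text{ is an interval, for } 0\le k\le|w|.
\end{equation}
This coding has a valid signed order: let $\rho$ be the order of the atoms, $\lambda$ the order of their images, and $\eps(a)$ the direction of $T$ on the atom $a$. Indeed, a point of $T[awc]$ and a point of $T[bwd]$ compare according to $\lambda(a,b)$. Their images under $T^{|w|}$ compare according to $\rho(c,d)$, and $T^{|w|}$ has direction $\eps(w)$ on $[w]$.

\begin{lemma}\label{lem:adm}
The subshift $X$ is conjugate to a natural coding if and only if it has an admissible order. A system $(Y,T)$ has an admissible order if and only if its first return map to a given nonempty clopen set has one. Both statements also hold for codings without flips and positive orders.
\end{lemma}
\begin{proof}
In a natural coding, the itineraries over the times $-n,\dots,n$ correspond to disjoint intervals of $[0,1]$. Their left-to-right orders are compatible as $n$ grows. They define an admissible order for which the partition by $x_0$ is natural.

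Conversely, suppose that $X$ has an admissible order. Every clopen set is a finite union of clopen intervals. Cut $X$ into clopen intervals on which $x_0$ is constant and $S$ is monotone, cut the image of each into intervals, and pull these back. This gives a natural partition. Its coding is conjugate to $X$, and Lemma~\ref{lem:FHZ} applies.

The first return map to a clopen set $C$ is locally a power of $T$, so an admissible order restricts to $C$. In the other direction, $Y$ is the disjoint union of finitely many clopen sets $T^jC_k$, $0\le j<k$, where $C_k\subseteq C$ consists of the points with return time $k$. Transport the order of $C_k$ to each $T^jC_k$, and list these sets in any order. The result is admissible. None of these constructions introduces flips.
\end{proof}

\begin{lemma}\label{lem:HM}
Suppose that $X$ has finitely many asymptotic orbits. Then $\Omega_X$ embeds in a surface if and only if $X$ is conjugate to a natural coding.
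\end{lemma}
\begin{proof}
By the theorem of Holton and Martensen~\cite{HM}, $\Omega_X$ embeds if and only if it is homeomorphic to $\Omega_Y$ for the coding $Y$ of some interval exchange. If two minimal suspensions are homeomorphic, then $(X,S)$ and one of $(Y,S)$, $(Y,S^{-1})$ have conjugate first return maps to suitable clopen sets~\cite{PS,AM}. An order admissible for $S$ is admissible for $S^{-1}$, so Lemma~\ref{lem:adm} finishes the proof.
\end{proof}

The hypothesis of Lemma~\ref{lem:HM} holds for every primitive aperiodic substitution~\cite{BD}.

\section{First main result}

\begin{lemma}\label{lem:necessary}
If $X$ is a natural coding, then $X$ is eventually dendric and has closed asymptotics.
\end{lemma}
\begin{proof}
Place $E^-(w)$ and $E^+(w)$ on two parallel lines, in the orders $\lambda$ and $\eps(w)\rho$ given by a valid signed order. Then no two edges of the extension graph cross, so the graph is a forest. If it has $c(w)$ components, counting edges and vertices gives
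\[
p(n+2)-2p(n+1)+p(n)=\sum_{w\in L_n}\bigl(1-c(w)\bigr).
\]
Since $p(n+1)-p(n)\ge0$, only finitely many words have $c(w)>1$.

Give $X$ the admissible order from the proof of Lemma~\ref{lem:adm}. Call a point \emph{extremal} if it is the least or the greatest element of a clopen interval. The set of extremal points is invariant under $S^{\pm1}$. We show that it is the set of points with a right partner. The same argument for $S^{-1}$ and the intervals $S[a]$ shows that it is the set of points with a left partner.

Suppose that $x<y$ agree on all coordinates $i\ge0$. By~\eqref{eq:intervals}, the points between them have these coordinates too. An open set of points with a common future would contain both $z$ and $S^kz$ for some $z$ and $k\ge1$, which is impossible. Hence $x$ and $y$ are adjacent, and both are extremal.

Now let $x$ be extremal. After shifting $x$, we may assume that no $S^nx$ with $n\ge0$ is one of the finitely many endpoints of the intervals $[a]$. Then $x$ has an adjacent point $y\in[x_0]$. The points $Sx$ and $Sy$ are adjacent, and $Sx$ is not an endpoint of $[x_1]$, so $Sy\in[x_1]$. Continuing in this way, we find that $y$ is a right partner of $x$.
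\end{proof}

A \emph{ray} is a right infinite word $\br$ all of whose prefixes are left special. We write $E^-(\br)$ for the set of letters $a$ such that $a\br$ is a tail of a point of $X$. A point has a right partner exactly when one of its tails is a ray. \emph{Co-rays} are the left infinite words defined symmetrically. The orbits with right partners fall into \emph{right classes}, two orbits being in the same class if they have a common tail.

\begin{lemma}\label{lem:tree}
Suppose that $X$ has finitely many rays. Then the number $N$ of orbits with right partners is finite, and
\[
s:=\sum_{\br}\bigl(|E^-(\br)|-1\bigr)\ge N/2 .
\]
If equality holds, then each right class has exactly two orbits and one ray, and this ray has exactly two left extensions.
\end{lemma}
\begin{proof}
Take a tail common to all rays of a class, and consider the tree of its left extensions. Since no tail is ultimately periodic, the branching nodes are the rays of the class, each occurring once, and the infinite branches correspond bijectively to the orbits of the class. So a class has a finite number $k\ge2$ of orbits, and it contributes $k-1\ge k/2$ to $s$. Equality forces $k=2$.
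\end{proof}

In the next three lemmas we assume that $X$ is eventually dendric and has closed asymptotics. The word \emph{long} means longer than a constant depending only on $X$. By Lemma~\ref{lem:DP}, there are finitely many rays, and each long left special word is a prefix of exactly one ray, with the same left extensions. Hence $p(n+1)-p(n)=s$ for large $n$. The same holds for co-rays, with the same $s$ and $N$.

Choose one point from each of the $N$ asymptotic orbits, and call these points \emph{leaves}. For a leaf $x$, let $\beta(x)$ be the last position at which a ray begins in $x$, and let $\alpha(x)$ be the first position at which a co-ray ends. Both exist because the asymptotics are closed. An \emph{end} of a word $w$ is an occurrence $w=x_i\cdots x_j$ in a leaf $x$ such that
\[
i<\beta(x)\qquad\text{and}\qquad j>\alpha(x).
\]
Let $\partial w$ be the set of ends of $w$. A leaf $x$ contains $n+\beta(x)-\alpha(x)-2$ ends of length $n$ when $n$ is large. Therefore
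\begin{equation}\label{eq:count}
\sum_{w\in L_n}\bigl(|\partial w|-2\bigr)=(N-2s)\,n+O(1).
\end{equation}

\begin{example}
A Sturmian subshift has two leaves, $\tilde{\mathbf c}\,01\,\mathbf c$ and $\tilde{\mathbf c}\,10\,\mathbf c$, where $\mathbf c$ is the characteristic word and $\tilde{\mathbf c}$ is its reversal. The ends are the occurrences that meet the two central letters. There are $2(n+1)=2p(n)$ of length $n$.
\end{example}

\begin{lemma}\label{lem:atleast}
Every long word has at least two ends. Moreover, $N=2s$.
\end{lemma}
\begin{proof}
Given $w$, choose a shortest factor $u$ of $w$, at a specified position, such that every occurrence of $u$ in $X$ extends to an occurrence of $w$ with $u$ at that position. A fixed word cannot force arbitrarily long extensions, since it would then force its own next or previous occurrence and $X$ would be finite. Thus $|u|\to\infty$ as $|w|\to\infty$.

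Write $u=avc$ with letters $a,c$. By the choice of $u$, the word $vc$ is left special and $av$ is right special. So $vc$ is a prefix of a ray $\br$ with $a\in E^-(\br)$. Hence $u$ occurs in some leaf $x$ as a prefix of the tail $a\br$. This occurrence begins before $\beta(x)$ and within bounded distance of it, so it is an end when $u$ is long. Symmetrically, $u$ has an end in some leaf $y$ that finishes within bounded distance of $\alpha(y)$. These two ends are distinct when $u$ is long, and they extend to distinct ends of $w$.

Now~\eqref{eq:count} gives $N\ge2s$, and Lemma~\ref{lem:tree} gives $N\le2s$.
\end{proof}

We are therefore in the equality case of Lemma~\ref{lem:tree}, on both sides. Each leaf $x$ contains just one ray and one co-ray. A long word has at most two extensions on either side. For each ray $\br$ and each $a\in E^-(\br)$, exactly one leaf has the tail $a\br$.

Call an end $x_i\cdots x_j$ \emph{left tight} if $i=\beta(x)-1$, and \emph{right tight} if $j=\alpha(x)+1$. No end of a long word is both. For long $w$, a word $aw\in L$ has exactly one left tight end if $w$ is left special, and none otherwise. The symmetric statement holds on the right.

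\begin{lemma}\label{lem:exactly}
Every long word has exactly two ends.
\end{lemma}
\begin{proof}
Put $\nu(w)=|\partial w|-2$, which is nonnegative for long $w$. Deleting the first letter is a bijection from the ends of the words $aw$ that are not left tight onto $\partial w$. The left tight ends of the words $aw$ number $2(|E^-(w)|-1)$ in all. This and the symmetric count give
\[
\nu(w)=\sum_{a\in E^-(w)}\nu(aw)=\sum_{c\in E^+(w)}\nu(wc).
\]
In particular $\nu(v)\ge\nu(u)$ whenever $v$ is a long factor of $u$.

Suppose that $\nu(w)\ge1$ for some long $w$. Then $\nu(u)\ge1$ for arbitrarily long words $u$. By minimality, every word of $L$ is a factor of such a word $u$, so $\nu\ge1$ on all long words. The left side of~\eqref{eq:count} is then at least $p(n)$. This is impossible, because $N=2s$ and the right side is bounded.
\end{proof}

If a long word $w$ is left special, with $E^-(w)=\{a,b\}$, then each of $aw$ and $bw$ has one end that is not left tight. So one end of $w$ is preceded by $a$ and the other by $b$. We denote them by $\lend aw$ and $\lend bw$. Likewise, if $w$ is right special, then $\rend wc$ denotes its end that is followed by $c$.

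For long $w$ we define a bijection $\partial(aw)\to\partial w$ as follows. An end that is not left tight loses its first letter. The left tight end, if there is one, goes to $\lend bw$, where $b\ne a$. The bijection $\partial(wc)\to\partial w$ is defined symmetrically.

\begin{lemma}\label{lem:transport}
Let $w$ be long.
\begin{enumerate}
\item[(i)] If $awc,bwd\in L$ with $a\ne b$ and $c\ne d$, then $\lend aw=\rend wc$.
\item[(ii)] If $awc\in L$, then the two bijections $\partial(awc)\to\partial w$, through $\partial(aw)$ and through $\partial(wc)$, coincide.
\item[(iii)] If $wc$ is left special, then $\partial(wc)\to\partial w$ sends $\lend a{wc}$ to $\lend aw$ for both $a\in E^-(w)$. The symmetric statement also holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two ends of $w$ are preceded by different letters and followed by different letters. So they define a perfect matching of the extension graph. The edges $(a,c)$ and $(b,d)$ also form a perfect matching, and a tree has at most one.

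(ii) It suffices to check one end. If some end of $awc$ is tight on neither side, both maps simply delete its first and last letters. Otherwise $awc$ has a left tight end $z$ and a right tight end $z'$. Then $wc$ is left special and $aw$ is right special, say $bwc,awd\in L$ with $b\ne a$ and $d\ne c$. In $\partial(aw)$ the image of $z$ is the left tight end, which goes to $\lend bw$. In $\partial(wc)$ the image of $z'$ is the right tight end. So the image of $z$ is the other end, which goes to $\rend wc$. These two ends of $w$ are equal by (i).

(iii) Let $E^-(w)=\{a,b\}$. The left tight end of $bwc$ goes to $\lend a{wc}$ in $\partial(wc)$, and it goes to $\lend aw$ through $\partial(bw)$. Now apply (ii).
\end{proof}

We can now state and prove the characterization.

\begin{theorem}\label{thm:main}
For an infinite minimal subshift $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is conjugate to the natural coding of an interval exchange;
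\item[(b)] $X$ is eventually dendric and has closed asymptotics;
\item[(c)] $X^{[n]}$ is the natural coding of an interval exchange for all large $n$.
\end{enumerate}
If $X$ has finitely many asymptotic orbits, in particular if it comes from a primitive substitution, then these conditions hold if and only if $\Omega_X$ embeds in a surface.
\end{theorem}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemmas~\ref{lem:DP} and~\ref{lem:necessary}. The last assertion is Lemma~\ref{lem:HM}. Assume (b), and let $n$ be large. We construct a valid signed order for $X^{[n+1]}$, whose alphabet is $L_{n+1}$. The \emph{source} and the \emph{target} of a word are its prefix and its suffix of length $n$.

Fix a total order on $L_n$, and for each $v\in L_n$ fix a bijection $o_v\colon\partial v\to\{\pm1\}$. By Lemma~\ref{lem:transport}(ii), an end $z$ of a word $w$ has a well-defined image in the set of ends of each factor of length at least $n$, taken at a given position. Let $v,v'$ be the source and target of $w$, and let $z_v,z_{v'}$ be the images of $z$ there. Put
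\[
\eps(w)=o_v(z_v)\,o_{v'}(z_{v'}).
\]
This does not depend on $z$. It equals the product of the values of $\eps$ on the successive factors of $w$ of length $n+1$, because the intermediate terms cancel in pairs. So $\eps$ defines a morphism on words over $L_{n+1}$.

Let $\lambda$ order $L_{n+1}$ by targets and let $\rho$ order it by sources, with ties broken by
\[
\lambda(av,bv)=o_v\bigl(\lend av\bigr),\qquad \rho(vc,vd)=o_v\bigl(\rend vc\bigr).
\]

Consider words $eWf$ and $e'Wf'$ of $X^{[n+1]}$, where $e\ne e'$ and $f\ne f'$ are letters. If $e$ and $e'$ have different targets, then $W$ is empty and these targets are the sources of $f$ and $f'$. Hence $\lambda(e,e')=\rho(f,f')$, and there is no violation.

Otherwise the two words correspond to $awc,bwd\in L$ with $|w|\ge n$, $a\ne b$ and $c\ne d$. Let $v,v'$ be the source and target of $w$. By Lemma~\ref{lem:transport}(i) we may put $z=\lend aw=\rend wc$, and by part (iii) we have $z_v=\lend av$ and $z_{v'}=\rend{v'}c$. Thus
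\[
\lambda(e,e')\,\eps(W)\,\rho(f,f')=o_v(z_v)\,\eps(w)\,o_{v'}(z_{v'})=1 .
\]
The signed order is valid, and Lemma~\ref{lem:FHZ} gives (c).
\end{proof}

\begin{corollary}\label{cor:complexity}
Suppose that $X$ has closed asymptotics and exactly $N<\infty$ asymptotic orbits. Then $p(n)\ge Nn/2-O(1)$. We have $p(n)=Nn/2+O(1)$ if and only if $X$ is conjugate to a natural coding.
\end{corollary}
\begin{proof}
Two orbits merge at no more than one ray, so there are finitely many rays. For large $n$ their prefixes of length $n$ are distinct, and Lemma~\ref{lem:tree} gives
\[
p(n+1)-p(n)=\sum_{w\in L_n}\bigl(|E^-(w)|-1\bigr)\ge s\ge N/2 .
\]
If $p(n)=Nn/2+O(1)$, then equality holds for all large $n$. The long left special words are then exactly the prefixes of the rays, with the same left extensions. So $X$ is eventually dendric by Lemma~\ref{lem:DP}, and Theorem~\ref{thm:main} applies. The converse follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:atleast}.
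\end{proof}

We will also need condition (c) for interval exchanges without flips.

\begin{lemma}\label{lem:noflip}
If $X$ is conjugate to a natural coding without flips, then $X^{[n]}$ is a natural coding without flips for all large $n$.
\end{lemma}
\begin{proof}
Take a positive order on $X$ and a natural partition that refines the partition by $x_0$. Identify $X$ with the resulting coding $Y$. For some $R$, the letter $y_0$ is determined by $x_{-R}\cdots x_R$.

We claim that a sufficiently long word $v$ of $Y$ has at most two left extensions of length $R$. Suppose that $tv$ and $t'v$ are left special, with $|t|,|t'|<R$. They are prefixes of rays $\br$ and $\br'$. There are only finitely many tails of rays beginning at a position below $R$, so for $v$ long enough the two tails beginning with $v$ coincide. Lemma~\ref{lem:atleast} applies to $Y$, so each class has only one ray. Hence $\br=\br'$, and $t=t'$ by aperiodicity. Thus the tree of left extensions of $v$ branches at most once within $R$ steps, and into two. This proves the claim, and the same holds on the right.

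A word $w\in L_n$ determines a word $v$ of $Y$ of length $n-2R$, with $S^R[w]\subseteq[v]$. By~\eqref{eq:intervals}, the left extensions of length $R$ divide $[v]$ into at most two intervals, so every union of these is an interval. The same is true for the right extensions. The set $S^R[w]$ is the intersection of one union of each kind, so it is an interval. It lies in an atom of the natural partition. Therefore the sets $S^R[w]$, $w\in L_n$, form a natural partition with $S$ increasing on every atom, and their coding is $X^{[n]}$.
\end{proof}

\section{Binary substitutions}

A substitution on $\{0,1\}$ is \emph{invertible} if it extends to an automorphism of the free group $F$ on $\{0,1\}$. We use standard facts on folds and core graphs from~\cite{St}.

\begin{lemma}\label{lem:invertible}
Let $\sigma$ be a primitive aperiodic substitution on $\{0,1\}$. If $X_\sigma$ is eventually dendric, then $\sigma$ is invertible.
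\end{lemma}
\begin{proof}
Let $\Gamma_n$ be the Rauzy graph, with vertex set $L_n$ and edge set $L_{n+1}$, each edge labelled by its first letter. The labels of closed paths at a vertex form a finitely generated subgroup $H_n$ of $F$, defined up to conjugacy. Folding the edges $awc$ and $awd$ of $\Gamma_{n+1}$ identifies the vertices $wc$ and $wd$. So if all extension graphs of words in $L_n$ are connected, then $\Gamma_n$ is obtained from $\Gamma_{n+1}$ by folds, as observed in~\cite{Tree}. Hence $H_n$ is conjugate to a fixed subgroup $H$ for all large $n$. This subgroup is not cyclic. Otherwise the labels of the directed loops at a vertex would be powers of one word, and $X_\sigma$ would be finite.

Fix $k\ge1$. By Moss\'e's recognizability theorem~\cite{Mo}, each $x\in X_\sigma$ is uniquely of the form $S^j\sigma^k(y)$ with $y\in X_\sigma$ and $0\le j<|\sigma^k(y_0)|$. By compactness, $(y_0,j)$ is determined by $x_{-R}\cdots x_R$ for some $R$. For $n>2R$, label each edge of $\Gamma_n$ instead by its letter in position $R$, counting from $0$. This only conjugates $H_n$. Reading off $(y_0,j)$ at that position gives a label-preserving map from $\Gamma_n$ to the rose whose petals spell $\sigma^k(0)$ and $\sigma^k(1)$. Therefore $H$ is conjugate into $K_k=\sigma^k(F)$.

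The words $\sigma(0)$ and $\sigma(1)$ do not commute, so $\sigma$ is injective on $F$ and each $K_k$ has rank two. The core graph of $H$ immerses in that of $K_k$. The image has rank at least two, and a core graph of rank two has no proper connected subgraph of rank two. So the immersion is onto, and the core graphs of the $K_k$ have bounded size. It follows that $K_l$ is conjugate to $K_k$ for some $l>k$.

We have $K_l\subseteq K_k$, and a finitely generated subgroup of a free group is not conjugate to a proper subgroup of itself. Thus $K_l=K_k$. Since $\sigma$ is injective, $\sigma^{l-k}(F)=F$, and $\sigma$ is an automorphism.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $\sigma$ be a primitive aperiodic substitution on two letters. Then $\Omega_\sigma$ embeds in a surface if and only if $\sigma$ is invertible. In that case $X_\sigma$ is Sturmian and $\Omega_\sigma$ embeds in the torus.
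\end{theorem}
\begin{proof}
If $\Omega_\sigma$ embeds, then $\sigma$ is invertible by Theorem~\ref{thm:main} and Lemma~\ref{lem:invertible}. Conversely, an invertible substitution maps Sturmian words to Sturmian words; see~\cite[Chapter~2]{Lo}. So all the words $\sigma^k(0)$ are balanced, and $X_\sigma$ is Sturmian. Its suspension is a Denjoy minimal set in the torus.
\end{proof}

\section{Second main result}

In this section $\sigma$ is a primitive aperiodic substitution on any alphabet. Replacing $\sigma$ by a power, we assume that it has a right infinite fixed point $\bx$.

Let $u$ be a nonempty prefix of $\bx$. A \emph{return word} to $u$ is the word that leads from the start of an occurrence of $u$ to the start of the next one. Number the return words $\Theta_u(1),\Theta_u(2),\dots$ in order of first appearance. The \emph{derived word} $D_u(\bx)$ is defined by $\Theta_u(D_u(\bx))=\bx$. We use three results of Durand~\cite{Du}:
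\begin{itemize}
\item $\bx$ has only finitely many derived words;
\item $D_u(\bx)$ is the fixed point beginning with $1$ of the primitive substitution $\sigma_u$ defined by $\Theta_u\sigma_u=\sigma\Theta_u$;
\item $D_v(D_u(\bx))=D_{\Theta_u(v)u}(\bx)$ for every nonempty prefix $v$ of $D_u(\bx)$.
\end{itemize}

Call the first letter of $\bx$ also $1$. Put $\bx^{(0)}=\bx$ and $\bx^{(j+1)}=D_1(\bx^{(j)})$, and let $X_j$ be the subshift generated by $\bx^{(j)}$. For $j\ge1$ we have $\bx^{(j)}=D_{u_j}(\bx)$, where $|u_j|\to\infty$. The subshift $X_j$ is the coding of the first return map to $[u_j]$ by the sets $[\Theta_{u_j}(i)u_j]$, and it is conjugate to that map.

The sequence $(\bx^{(j)})$ is eventually periodic. Substitutions generating its terms can be computed one after another, and equality of fixed points of substitutions is decidable~\cite{CH}. So we can find $J<J'$ with $\bx^{(J)}=\bx^{(J')}$.

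\begin{lemma}\label{lem:derived}
The subshift $X_\sigma$ is conjugate to a natural coding if and only if $X_J$ has a valid signed order. It is conjugate to one without flips if and only if $X_J$ has a valid signed order with $\eps\equiv1$.
\end{lemma}
\begin{proof}
Sufficiency follows from Lemmas~\ref{lem:FHZ} and~\ref{lem:adm}. For necessity, Theorem~\ref{thm:main} or Lemma~\ref{lem:noflip} provides $n$ such that $X_\sigma^{[n]}$ is a natural coding of the required kind. Choose $j\ge1$ with $X_j=X_J$ and $|u_j|\ge n$. By~\eqref{eq:intervals}, each $[\Theta_{u_j}(i)u_j]$ is an interval that the first return map sends monotonically onto an interval. It does so increasingly if there are no flips. These sets form a natural partition of $[u_j]$, and its coding is $X_J$.
\end{proof}

It remains to test a signed order on infinitely many words. For this we pass orders to return words and use the fact that only finitely many orders can appear. Currie, Rampersad, Saari and Zamboni~\cite{CRSZ} use this technique for a single lexicographic order. Here we need two orders and a sign.

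Let $\omega=(\lambda,\eps,\rho)$ be a signed order on the alphabet of $X_j$, and let $\Theta(i)$ be the return words to the letter $1$ in $\bx^{(j)}$. Each begins with $1$ and contains no other $1$. So the words $\Theta(i)$ form a suffix code and the words $\Theta(i)1$ form a prefix code. For $i\ne i'$, let $\Theta(i)$ and $\Theta(i')$ end in $ag$ and $bg$ with letters $a\ne b$. For $k\ne k'$, let $\Theta(k)1$ and $\Theta(k')1$ begin with $hc$ and $hd$ with letters $c\ne d$. Define
\[
\lambda'(i,i')=\lambda(a,b)\,\eps(g),\qquad \eps'(i)=\eps(\Theta(i)),\qquad \rho'(k,k')=\eps(h)\,\rho(c,d).
\]
Each of $\lambda'$ and $\rho'$ is the left-to-right order of the leaves of a planar tree. Thus $\omega'=(\lambda',\eps',\rho')$ is a signed order on the alphabet of $X_{j+1}$. Write $\omega^{(m)}$ for the result of $m$ such steps. Call a violation \emph{short} if its middle does not contain the letter $1$.

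\begin{lemma}\label{lem:short}
The signed order $\omega$ is valid for $X_j$ if and only if, for every $m\ge0$, the signed order $\omega^{(m)}$ has no short violation in $X_{j+m}$.
\end{lemma}
\begin{proof}
Let $iWk$ and $i'Wk'$ be words of $X_{j+1}$ with $i\ne i'$ and $k\ne k'$. With the notation above, put $w=g\,\Theta(W)\,h$. Then $awc$ and $bwd$ are words of $X_j$, and
\[
\lambda'(i,i')\,\eps'(W)\,\rho'(k,k')=\lambda(a,b)\,\eps(w)\,\rho(c,d).
\]
Since $h$ begins with $1$, the word $w$ contains $1$ and $|W|<|w|$.

Conversely, every pair $awc,bwd$ in $X_j$ with $a\ne b$, $c\ne d$ and $1$ occurring in $w$ arises in this way. To see this, cut $w$ just before its first $1$ and just before its last $1$, and complete occurrences of $awc$ and $bwd$ to whole return words.

So every violation of $\omega'$ gives a violation of $\omega$. Every violation of $\omega$ that is not short gives a violation of $\omega'$ with a shorter middle. The lemma follows by induction.
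\end{proof}

\begin{theorem}\label{thm:decide}
Given a primitive aperiodic substitution $\sigma$, it is decidable whether $\Omega_\sigma$ embeds in a surface, or equivalently whether $X_\sigma$ is conjugate to the natural coding of an interval exchange. It is also decidable whether $X_\sigma$ is conjugate to such a coding without flips.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:derived}, it suffices to test each of the finitely many signed orders $\omega$ on the alphabet of $X_J$ for validity. The words of $X_j$ that avoid the letter $1$ form a finite computable set, so we can search for short violations. The pair $(\bx^{(J+m)},\omega^{(m)})$ determines the next pair, and it ranges over a known finite set. We compute these pairs until one repeats, and apply Lemma~\ref{lem:short}.
\end{proof}

\section{The period-doubling and Tribonacci tiling spaces}

These two substitutions show that neither half of condition (b) in Theorem~\ref{thm:main} implies the other.

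Let $\sigma$ be the period-doubling substitution $0\mapsto01$, $1\mapsto00$. The words $\sigma^k(0)$ and $\sigma^k(1)$ differ only in their last letters. By recognizability, two partners are cut into such words at the same positions. So the positions where they differ lie in one class modulo $2^k$ for every $k$, and they differ in a single position. Hence $X_\sigma$ has closed asymptotics. But $\sigma$ is not invertible, since its incidence matrix has determinant $-2$. By Lemma~\ref{lem:invertible}, $X_\sigma$ is not eventually dendric, and $\Omega_\sigma$ embeds in no surface.

Now let $\sigma$ be the Tribonacci substitution $1\mapsto12$, $2\mapsto13$, $3\mapsto1$, all of whose extension graphs are trees~\cite{Tree}. The return words to $1$ are the words $\sigma(i)$, so $\bx^{(1)}=\bx$ and we may take $J=0$. The factors $12$, $21$ and $31$ show that a signed order with no short violation satisfies $\lambda(1,2)=\lambda(1,3)$. In other words, $1$ is not the middle letter of $\lambda$.

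The words $\sigma(1),\sigma(2),\sigma(3)$ end in $2,3,1$, so passing from $\lambda$ to $\lambda'$ permutes the letters cyclically. Hence $1$ is the middle letter of one of $\lambda,\lambda',\lambda''$. By Lemma~\ref{lem:short}, no signed order is valid. So $\Omega_\sigma$ embeds in no surface, and $X_\sigma$ does not have closed asymptotics.

\section{Conclusion}

The minimal subshifts conjugate to codings of interval exchanges are exactly the eventually dendric ones with closed asymptotics. For primitive substitutions this condition is equivalent to embeddability of the tiling space in a surface. It is decidable, and on two letters it amounts to invertibility. Our algorithm runs through all signed orders of a derived alphabet, and we do not know whether the problem can be solved in polynomial time.

\end{document}
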